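\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Mid}{\mathrm{Middle}}
\newcommand{\Bot}{\mathrm{Bottom}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PosCom}{\mathsf{PosCom}}
\newcommand{\NecCom}{\mathsf{NecCom}}
\newcommand{\PosMem}{\mathsf{PosMem}}
\newcommand{\NecMem}{\mathsf{NecMem}}
\newcommand{\fk}{\langle k\rangle}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\gin}{\gamma_{\mathrm{in}}}
\newcommand{\gout}{\gamma_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}

\title{Thiele Rules under Incomplete Information:\\ A Complete Complexity Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

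\begin{document}
\sloppy
\maketitle

\begin{abstract}
We classify the possible and necessary winner problems for all Thiele rules in the three models of incomplete approval ballots introduced by Imber, Israel, Brill, and Kimelfeld. For every rule, every fixed committee size, and each model, deciding whether a given committee can win is either in P or NP-complete, and we give an explicit criterion. This settles their open case: under Proportional Approval Voting with three-valued ballots, the problem is NP-complete for every size $k\ge2$, even if all the uncertainty concerns one candidate. We prove corresponding dichotomies for possible and necessary committee members. We then let the committee size be part of the input and complete the classification there as well. In that setting, the possible committee problem is $\Sigma_2^p$-complete for every Thiele rule other than Approval Voting, except for binary rules in the linear model, where it is coNP-complete.
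\end{abstract}

\section{Introduction}

In approval-based committee voting, each voter names the candidates she approves, and a rule selects $k$ of the candidates~\citep{LS}. When the ballots are only partly known, one would like to tell which outcomes remain possible and which are already certain.

\citet{IIBK} formalized these questions with three models. In each of them a voter has approved, disapproved, and unknown candidates. In the \emph{poset} model, a partial order on the unknown candidates restricts which of them can be approved together. The order is empty in the \emph{three-valued approval} (3VA) model and total in the \emph{linear} model. They studied Thiele rules, which are given by a weight function $w$ and include Approval Voting (AV), Chamberlin--Courant (CC), and Proportional Approval Voting (PAV). Their central problem, $\PosCom\fk$, asks whether a given committee of fixed size $k$ wins in some completion of the ballots. Their main theorem states that in the poset model, for every $w$, this problem is NP-complete for all sufficiently large $k$.

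That theorem is obtained by showing that each rule is hard in \emph{one} of the two special models. It does not say in which of them a given rule is hard. In particular, PAV in the 3VA model was left open. The theorem also does not give the exact complexity when $k$ is part of the input, and no hardness result was proved for the problems about individual candidates.

We answer all of these questions. For fixed $k$, the complexity of $\PosCom\fk$ is as follows.
\begin{itemize}
\item In the 3VA model, it is in P if $w$ is linear on $\set{0,\dots,k}$ or $w(k-1)=0$.
\item In the linear model, it is in P if $w$ takes at most two values on $\set{0,\dots,k}$.
\item In the poset model, it is in P if $w(k-1)=0$.
\end{itemize}
In every other case it is NP-complete. We obtain equally exact criteria for deciding whether a candidate possibly, or necessarily, belongs to a winning committee (Table~\ref{tab:fixed}). These criteria contain a few isolated tractable cases, such as $k=3$ with weights $(0,0,1,2)$. Finally, we remove the assumption that $k$ is fixed. Most of the problems then become complete for the second level of the polynomial hierarchy (Table~\ref{tab:input}).

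The hardness proofs rest on one observation. Under any Thiele rule other than AV, polynomially many complete ballots can penalize the committees that contain a chosen pair of candidates, while leaving all other score differences unchanged. This lets us prescribe which committees compete. It then suffices to exhibit a single voter who faces a real trade-off between those committees.

\paragraph{Overview.}
Section~\ref{sec:related} reviews earlier work, and Sections~\ref{sec:prelim} and~\ref{sec:models} give the definitions. Section~\ref{sec:pos} treats possible committees and possible members for fixed $k$, and Section~\ref{sec:nec} treats necessary members. Section~\ref{sec:input} lets $k$ be part of the input. We conclude in Section~\ref{sec:discussion}.

\section{Related Work}\label{sec:related}

\paragraph{Possible and necessary winners.}
These notions are due to \citet{KL}. For ranked ballots and pure scoring rules, the possible winner problem has a complete dichotomy~\citep{XC,BD,BR}. Our results play the same role for Thiele rules. Adding complete ballots in order to prescribe score differences is a standard device in that literature and goes back to \citet{McG}. Lemma~\ref{lem:signed} is a version of it for scores of committees.

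\paragraph{Approval voting with incomplete information.}
The closest work is that of \citet{IIBK}, whose results we cite with the numbering of the arXiv version. They show that $\PosCom\fk$ is in P for AV in the 3VA model and for binary rules in the linear model (Theorems~1 and~4). They prove hardness in the 3VA model when $w(k-2)<w(k-1)=w(k)$, and in the linear model when $w(k-2)<w(k-1)<w(k)$ (Theorems~3 and~6). They pass to larger sizes with a padding lemma, which leads to their main result (Theorem~7).\footnote{The padding lemma (their Lemma~2) uses voters who approve exactly a set $D$ of dummy candidates to force $D$ into all winning committees. This step needs a further argument when $w(|D|)=w(|D|-1)$. Our reductions treat each $k$ directly and do not use the lemma.} They also show that necessary committees of fixed size can be recognized in polynomial time in all three models (Theorem~9), and they derive algorithms for the membership problems under AV in the 3VA and linear models and under binary rules in the linear model. Hardness for AV in the linear model goes back to \citet{Barrot}.

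We reprove the known cases that we need. Two of our gadgets build on ideas from~\citep{IIBK}: a voter who chooses between two members of the committee (their Theorem~2), and a voter who ranks a member below several outsiders (their Theorem~5). Probabilistic versions of the 3VA model have been studied for justified representation~\citep{Aziz1} and for AV~\citep{Aziz2}.

\paragraph{Complete ballots.}
When $k$ is part of the input, finding a winning committee is NP-hard for PAV, CC, and many other Thiele rules~\citep{SFL,LS}. \citet{SDM} show that under CC, verifying a winning committee is coNP-complete and deciding membership in one is $\Theta_2^p$-complete.

\section{Preliminaries}\label{sec:prelim}

Let $C$ be a set of $m$ candidates. A \emph{ballot} is a subset of $C$, a \emph{profile} is a list of ballots, and a \emph{committee} is a subset of $C$ of size $k$. A \emph{weight function} is a non-decreasing function $w\colon\mathbb N\to\mathbb Q_{\ge0}$ with $w(0)=0$. We assume that $w$ is not identically zero and that $w(x)$ is computable in time polynomial in $x$. A ballot $A$ gives a committee $S$ the score
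\[ f_A(S)=w(|A\cap S|). \]
The \emph{$w$-Thiele rule} sums these scores over the profile, and all committees of maximum score \emph{win}. AV has $w(x)=x$, CC has $w(x)=\min(x,1)$, and PAV has $w(x)=\sum_{i=1}^x1/i$. We identify weight functions that differ by a positive factor. For a ballot or a profile, $\Delta(W,S)$ denotes the score of $S$ minus the score of $W$. We say that $W$ \emph{beats} $S$ if $\Delta(W,S)<0$.

Put $\delta_i=w(i)-w(i-1)$. For a fixed $k$, the rule depends only on $\delta=(\delta_1,\dots,\delta_k)$, whose largest entry we denote by $\dmax$. Unless $\delta=0$, we scale $w$ so that \emph{the entries of $\delta$ are integers with greatest common divisor $1$}. The pair $(w,k)$ is
\begin{itemize}
\item \emph{additive} if $\delta_1=\dots=\delta_k$;
\item \emph{binary} if at most one entry of $\delta$ is nonzero;
\item \emph{unanimous} if $\delta_1=\dots=\delta_{k-1}=0$.
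\end{itemize}
Unanimous pairs are binary, and pairs with $k=1$ have all three properties. The function $w$ itself is \emph{binary} if it takes only two values.

\section{Models of Incompleteness}\label{sec:models}

A \emph{partial vote} splits $C$ into sets $\Top$, $\Mid$, and $\Bot$, and specifies a partial order $\succeq$ on $\Mid$. Its \emph{completions} are the ballots $\Top\cup M$ with $M\subseteq\Mid$ upward closed, that is, $a\succeq b$ and $b\in M$ imply $a\in M$. The poset model allows every order. In the 3VA model no two distinct candidates are comparable, and in the linear model the order is total. A \emph{partial profile} is a list of partial votes, and it is completed vote by vote.

\paragraph{Computational problems.}
Given a partial profile and a committee $W$, the problem $\PosCom$ asks whether $W$ wins in some completion, and $\NecCom$ asks whether it wins in all of them. Given a partial profile and a candidate $c$, the problem $\PosMem$ asks whether some completion has a winning committee that contains $c$, and $\NecMem$ asks whether every completion has one. We append $\fk$ when the committee size is fixed. A completion serves as a certificate, so $\PosCom\fk$ and $\PosMem\fk$ are in NP, and $\NecMem\fk$ is in coNP.

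We will use the following two reformulations.
\begin{itemize}
\item The candidate $c$ is a possible member if and only if, in some completion, some committee $W\ni c$ scores at least as much as every committee without $c$.
\item The candidate $c$ is \emph{not} a necessary member if and only if, in some completion, some committee $W\not\ni c$ beats every committee with $c$.
\end{itemize}

\paragraph{Dominance.}
Fix a committee $W$. A ballot $A$ \emph{dominates} a ballot $A'$ if $\Delta_A(W,S)\le\Delta_{A'}(W,S)$ for every committee $S$. Each of the following conditions implies that $A$ dominates $A'$.
\begin{itemize}
\item[(D1)] $A\subseteq A'$ and $f_A(W)=f_{A'}(W)$.
\item[(D2)] $f_A(W)-f_{A'}(W)=w(k)$.
\item[(D3)] $A$ is $A'$ with one candidate added, and $f_A(W)-f_{A'}(W)=\dmax$.
\end{itemize}
Indeed, $f_A(S)-f_{A'}(S)$ is at most $0$, $w(k)$, and $\dmax$ in the three cases, respectively.

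\section{Computing Possible Committees}\label{sec:pos}

Table~\ref{tab:fixed} summarizes the results for fixed $k$. We begin with three lemmas. The first supplies most of the algorithms, and the other two supply the reductions.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{3.7cm}p{3.9cm}p{3.9cm}}
\toprule
Model & $\PosCom\fk$ & $\PosMem\fk$ & $\NecMem\fk$\\
& [Thms.~\ref{thm:3va}--\ref{thm:poset}] & [Thm.~\ref{thm:posmem}] & [Thm.~\ref{thm:necmem}]\\
\midrule
3VA & additive or unanimous & additive, unanimous,\newline or $\delta=(1,0)$ & additive, unanimous,\newline $k=2$, or $\delta=(0,1,1)$\\
Linear & binary & additive or binary & additive or binary\\
Poset & unanimous & additive or unanimous & additive or unanimous\\
\bottomrule
\end{tabular}
\caption{The pairs $(w,k)$ for which each problem is in P. For all other pairs, $\PosCom\fk$ and $\PosMem\fk$ are NP-complete and $\NecMem\fk$ is coNP-complete.}
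\label{tab:fixed}
\end{table}

\begin{lemma}\label{lem:dom}
Suppose that $(w,k)$ is (i) additive, in the 3VA model; (ii) binary, in the linear model; or (iii) unanimous, in the poset model. Given $W$ and a partial vote, one can find in polynomial time a completion that dominates all others, even if $k$ is part of the input. Consequently, $\PosCom\fk$, $\PosMem\fk$, and $\NecMem\fk$ are in P in these cases.
\end{lemma}
\begin{proof}
For (i), take $\Top\cup(\Mid\cap W)$. Any completion is turned into this one by deleting unknown candidates outside $W$ and then adding unknown members of $W$ one at a time. These steps satisfy (D1) and (D3).

In (ii) and (iii), every ballot gives $W$ either $0$ or $w(k)$. If no completion gives $W$ a positive score, then $\Top$ dominates all completions by (D1). Otherwise, among the completions that do, there is a least one under inclusion. In (ii) it uses the shortest suitable prefix of the order, and in (iii) it is the least completion containing $W$. It dominates the other completions of positive score by (D1), and the remaining ones by (D2).

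For $\PosCom\fk$, we test $W$ in the resulting profile. For the membership problems, we try all $O(m^k)$ committees $W$ in the reformulations of Section~\ref{sec:models}.
\end{proof}

A \emph{signed profile} may contain \emph{negative voters}, whose scores are subtracted instead of added. The parameter $\kappa$ in the next lemma equals $k$ until Section~\ref{sec:input}.

\begin{lemma}\label{lem:signed}
Fix $\kappa$ such that $(w,\kappa)$ is not additive, and scale $w$ so that $\delta_1,\dots,\delta_\kappa$ are integers with greatest common divisor $1$. Let $k\ge\kappa$. The following can be constructed from ballots of size at most $\kappa$, in time polynomial in $m$ and, in (c), in $|z|$.
\begin{itemize}
\item[(a)] For a ballot $U$ with $|U|\le\kappa$: an ordinary profile that gives each committee $S$ the score $K-f_U(S)$, where $K$ does not depend on $S$.
\item[(b)] For distinct $a,b\in C$: a signed profile that gives $-\lambda$ to the committees containing both $a$ and $b$, and $0$ to all others, where $\lambda$ is a positive integer.
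\item[(c)] For $O\subseteq C$ with $|O|\ge\kappa$, a candidate $r\in O$, and an integer $z$: a signed profile that gives $z$ to the committees containing $O$, and $0$ to the committees not containing $r$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By symmetry, the profile that lists every ballot of size $|U|$ once gives all committees the same score. Delete $U$ from it.

(b) Let $d$ be the least index with $\delta_d\ne\delta_1$, so that $2\le d\le\kappa$. For a set $T$ of $d$ candidates, put
\[ h_T=\sum_{U\subseteq T}(-1)^{d-|U|}f_U . \]
If some $r\in T$ lies outside $S$, then the terms for $U$ and $U\cup\set r$ cancel for each $U\subseteq T\setminus\set r$, and $h_T(S)=0$. If $T\subseteq S$, then
\[ h_T(S)=\sum_{i=0}^d(-1)^{d-i}\binom di w(i)=\delta_d-\delta_1 . \]
The last equality holds because $w(i)=i\delta_1$ for $i<d$, $w(d)=d\delta_1+(\delta_d-\delta_1)$, and the alternating sum vanishes on linear functions when $d\ge2$. Now sum $h_T$ over all $d$-sets $T\supseteq\set{a,b}$. The result is $(\delta_d-\delta_1)\binom{k-2}{d-2}$ on committees containing $a$ and $b$, and $0$ on the others. Reverse all signs if this number is positive. At most $2^dm^{d-2}$ voters are used.

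(c) For $1\le i\le\kappa$, choose $U\subseteq O\setminus\set r$ of size $i-1$. The function $f_{U\cup\set r}-f_U$ equals $\delta_i$ on committees containing $O$ and $0$ on committees not containing $r$. A fixed integer combination of $\delta_1,\dots,\delta_\kappa$ equals $1$. Take $z$ times that combination.
\end{proof}

By (a), a negative voter with a ballot of size at most $\kappa$ can be replaced by ordinary voters without changing any score difference. We make this replacement at the end of each reduction. We call an application of (c) a \emph{bonus} of $z$ for $O$.

Part (b) is used as follows. Suppose that a partial profile has $n$ voters, possibly including negative ones, and that no voter can contribute more than a constant $\omega$ in absolute value to a committee. To \emph{forbid} a family of pairs, we add $\lfloor2n\omega\rfloor+1$ copies of the profile in (b) for each pair. The committees that contain no forbidden pair keep their scores, and in every completion each of them beats every committee that contains one.

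\paragraph{Frames and switches.}
Let $W=\set{p_1,\dots,p_k}$ and $B,B_0\subsetneq W$. A \emph{frame} of length $t$ consists of $W$ and the \emph{rival} committees
\[ S_0=B_0\cup R_0,\qquad S_j=B\cup R_j\quad(1\le j\le t), \]
where each $R_j$ is a list of candidates outside $W$, of the length needed to make $|S_j|=k$. In a \emph{plain} frame the lists are pairwise disjoint. In an \emph{anchored} frame all lists have length at least two, they share one candidate $c$ at a fixed position, and they are otherwise disjoint. A candidate of $R_j$ other than $c$ is \emph{private} to $S_j$. Every rival has a private candidate.

A \emph{switch} fixes $B$, $B_0$, and the kind of frame. For every $t$ and every $E\subseteq\set{1,\dots,t}$, it provides in polynomial time a partial vote $P_E$ on the candidates of the frame, with two completions $A^0$ and $A^1$ that satisfy the following.
\begin{itemize}
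\item[(S1)] Every completion of $P_E$ is dominated by $A^0$ or by $A^1$.
\item[(S2)] The function $f_{A^1}-f_{A^0}$ takes a value $\gamma_W$ on $W$, a value $\gin$ on $S_j$ for $j\in E$, a value $\gout$ on $S_j$ for $j\notin E\cup\set0$, and a value $\gamma_0$ on $S_0$. These \emph{gains} $(\gamma_W,\gin,\gout,\gamma_0)$ do not depend on $t$ or $E$, and
\[ \gamma_0<\gamma_W<\gin,\qquad \gout<\gin . \]
\end{itemize}
Thus moving from $A^0$ to $A^1$ helps $W$ against $S_0$ and hurts it against the rivals indexed by $E$. We write $\alpha=\gin-\gamma_W$, $\alpha'=\gout-\gamma_W$, and $\beta=\gamma_W-\gamma_0$. These are integers with $\alpha,\beta\ge1$ and $\alpha-\alpha'\ge1$.

\begin{lemma}\label{lem:switch}
Suppose that $(w,k)$ is not additive, and fix one of the three models.
\begin{itemize}
\item[(i)] If there is a plain switch, then $\PosCom\fk$ is NP-hard.
\item[(ii)] If there is a plain switch with $B\cup B_0\ne W$, then $\PosMem\fk$ is NP-hard.
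\item[(iii)] If there is an anchored switch, then $\NecMem\fk$ is coNP-hard.
\end{itemize}
\end{lemma}
\begin{proof}
We reduce from \emph{independent set}~\citep{GJ}: given a graph $H$ with edges $e_1,\dots,e_{t-1}$ and an integer $1\le q\le|V(H)|$, decide whether $H$ has an independent set of size $q$. The candidates are those of the frame of length $t$. For each vertex $u$ we create a voter with the vote $P_E$, where $E=\set{j:u\in e_j}\cup\set t$. For $X\subseteq V(H)$, let $\A_X$ be the completion in which the voters of $X$ use $A^1$ and the other vertex voters use $A^0$.

Set $\eps=0$ for (i) and (ii), and $\eps=1$ for (iii). We add complete voters in three steps.
\begin{enumerate}
\item If the frame is anchored, forbid the pairs $\set{c,p}$ with $p\in W$. Then $W$ beats every other committee inside $W\cup\set c$ in every completion. Some rivals may be penalized as well, which the next step corrects.
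\item Give each rival a bonus, using one of its private candidates as $r$. This affects neither the other rivals nor the committees without private candidates. Choose the bonuses so that in $\A_\emptyset$,
\[ \Delta(W,S_0)=\beta q-\eps,\qquad \Delta(W,S_t)=-\alpha q-\eps, \]
\[ \Delta(W,S_j)=-\alpha'q-(\alpha-\alpha')-\eps\qquad(1\le j<t). \]
\item Forbid every pair $\set{r,a}$ in which $r$ is private to a rival $S_j$ and $a\notin S_j$. The committees that contain no such pair are exactly the rivals and the committees without private candidates.
\end{enumerate}
Each voter contributes at most $w(k)$ in absolute value. Hence the bonuses are integers of polynomial magnitude, and every step takes polynomial time.

In every completion, $W$ now beats every other committee that is not a rival. By (S2), the completion $\A_X$ satisfies
\begin{align*}
\Delta(W,S_0)&=\beta\,(q-|X|)-\eps,\\
\Delta(W,S_t)&=\alpha\,(|X|-q)-\eps,\\
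\Delta(W,S_j)&=\alpha'(|X|-q)+(\alpha-\alpha')\,(|X\cap e_j|-1)-\eps\qquad(1\le j<t).
\end{align*}
The first two quantities are both at most $-\eps$ exactly when $|X|=q$. In that case, the remaining ones are at most $-\eps$ exactly when $X$ is independent. By (S1), every completion can be changed into some $\A_X$ without increasing any $\Delta(W,S)$. Therefore $H$ has an independent set of size $q$ if and only if some completion has $\Delta(W,S_j)\le-\eps$ for all $j$.

For $\eps=0$, this condition says that $W$ wins, which proves (i). A candidate of $W\setminus(B\cup B_0)$ lies in no rival, so it belongs to a winning committee exactly when $W$ wins. This proves (ii). For $\eps=1$, since scores are integers, the condition says that $W$ beats all rivals. The anchor $c$ lies in every rival and not in $W$, so this happens exactly when no winning committee contains $c$. This proves (iii).
\end{proof}

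In the switches below, all candidates that are not mentioned belong to $\Bot$.

\subsection{Three-Valued Approval}

\begin{lemma}\label{lem:3va}
If $(w,k)$ is neither additive nor unanimous, then the 3VA model has a plain switch. It can be chosen with $B\cup B_0\ne W$ unless $\delta=(1,0)$. There is also an anchored switch unless $k=2$ or $\delta=(0,1,1)$.
\end{lemma}
\begin{proof}
We distinguish three cases.

\emph{Case 1: $\delta$ has two distinct positive entries.} Choose $g$ with $0<\delta_g<\dmax$. As $\delta$ is not constant, there are adjacent indices $\set{h,\ell}=\set{i,i+1}$ with $\delta_\ell<\delta_h=\dmax$. Let $B=\set{p_1}$, $B_0=\emptyset$, and $\Mid=\set{p_1}$. The set $\Top$ consists of
\begin{itemize}
\item the $g-1$ candidates $p_2,\dots,p_g$,
\item the first $h-1$ entries of $R_j$ for $j\in E\cup\set0$, and
\item the first $\ell-1$ entries of every other list.
\end{itemize}
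The lists are long enough, because $i\le k-1$. The only completions are $A^0=\Top$ and $A^1=\Top\cup\set{p_1}$, and the gains are $(\delta_g,\delta_h,\delta_\ell,0)$.

If Case 1 does not apply, then $\delta\in\set{0,1}^k$ by our scaling.

\emph{Case 2: $\delta\in\set{0,1}^k$, and $\delta_i=1$, $\delta_{i+1}=0$ for some $i<k$.} Let $B=\set{p_1}$, $B_0=\set{p_2}$, and $\Mid=\set{p_1,p_2}$. The set $\Top$ consists of the $i-1$ candidates $p_3,\dots,p_{i+1}$, the first $i-1$ entries of $R_j$ for $j\in E\cup\set0$, and the first $i$ entries of every other list. Take $A^0=\Top\cup\set{p_2}$ and $A^1=\Top\cup\set{p_1}$. The gains are
\[ (0,\ \delta_i,\ \delta_{i+1},\ -\delta_i)=(0,1,0,-1). \]
The ballot $A^0$ dominates $\Top$ by (D3), and it dominates $\Top\cup\set{p_1,p_2}$ by (D1).

\emph{Case 3: $\delta$ consists of $i$ zeros followed by $k-i$ ones.} Since $(w,k)$ is neither additive nor unanimous, $1\le i\le k-2$. Let $B=\Mid=\set{p_1,p_2}$ and $B_0=\emptyset$. The set $\Top$ consists of the $i-1$ candidates $p_3,\dots,p_{i+1}$, the first $i$ entries of $R_j$ for $j\in E\cup\set0$, and the first $i-1$ entries of every other list. Take $A^0=\Top$ and $A^1=\Top\cup\set{p_1,p_2}$. The gains are
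\[ (\delta_i+\delta_{i+1},\ \delta_{i+1}+\delta_{i+2},\ \delta_i+\delta_{i+1},\ 0)=(1,2,1,0). \]
The other two completions give $W$ the score $w(i)=0$, so $A^0$ dominates them by (D1).

Thus (S1) and (S2) hold in all cases. The equality $B\cup B_0=W$ occurs only in Case 2 with $k=2$, that is, for $\delta=(1,0)$.

In all three cases, the entries before position $i$ of every list are in $\Top$, and those after position $i$ are in $\Bot$. If all lists have length at least two, we may therefore place a common anchor at a position other than $i$. This changes neither the gains nor the dominance arguments. The shortest list has length $k-1$ in Cases 1 and 2, and length $k-2$ in Case 3. So anchoring fails only when $k=2$, or in Case 3 with $k=3$, where $\delta=(0,1,1)$.
\end{proof}

\begin{theorem}\label{thm:3va}
In the 3VA model, $\PosCom\fk$ is in P if $(w,k)$ is additive or unanimous, and it is NP-complete otherwise.
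\end{theorem}
\begin{proof}
The algorithms are given by Lemma~\ref{lem:dom}. Hardness follows from Lemmas~\ref{lem:switch}(i) and~\ref{lem:3va}.
\end{proof}

Case 1 uses the least possible amount of uncertainty per voter. It yields a further dichotomy, for profiles on which the three models coincide.

\begin{corollary}\label{cor:one}
For profiles in which every voter has at most one unknown candidate, $\PosCom\fk$ is NP-complete if $\delta$ has two distinct positive entries, and it is in P otherwise. In particular, under PAV it is NP-complete for every $k\ge2$, even if all voters who have an unknown candidate have the same one.
\end{corollary}
\begin{proof}
For hardness, use the switch of Case 1, whose only unknown candidate is $p_1$. Otherwise $\delta\in\set{0,1}^k$. If approving the unknown candidate raises the score of $W$, then doing so is dominant by (D3). If it does not, then $\Top$ is dominant by (D1).
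\end{proof}

\subsection{Linear Incomplete Approval}

\begin{lemma}\label{lem:linear}
If $(w,k)$ is neither additive nor binary, then the linear model has a plain switch and an anchored switch, both with $B=B_0=\emptyset$.
\end{lemma}
\begin{proof}
Choose $h$ and $\ell$ with $\delta_\ell<\delta_h=\dmax$. Since $\delta$ has at least two nonzero entries, $w(k)>\delta_h$. All lists have length $k\ge2$. The set $\Mid$ consists of the first entry of every list, all entries of $R_j$ for $j\in E$, and $p_1$. It is ordered arbitrarily, subject to $p_1$ being last. The set $\Top$ consists of $p_2,\dots,p_h$, the entries $2,\dots,h$ of $R_j$ for $j\notin E\cup\set0$, and the entries $2,\dots,\ell$ of $R_0$.

Take $A^0=\Top$ and $A^1=\Top\cup\Mid$. The gains are $(\delta_h,w(k),\delta_h,\delta_\ell)$, so (S2) holds. Every completion other than $A^1$ omits $p_1$ and is dominated by $A^0$, by (D1). The first entries of all lists are in $\Mid$, so they may be merged into an anchor.
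\end{proof}

\begin{theorem}\label{thm:linear}
In the linear model, $\PosCom\fk$ is in P if $(w,k)$ is binary, and it is NP-complete otherwise.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:dom} covers the binary pairs. Lemmas~\ref{lem:switch}(i) and~\ref{lem:linear} cover the pairs that are neither binary nor additive.

The remaining case is AV with $k\ge2$, where hardness is known~\citep{Barrot,IIBK}. For completeness, here is a reduction from independent set. The candidates are the members of $W=\set{p_1,\dots,p_k}$, a candidate $a$, and the edges of the graph. Each vertex is a voter with $\Top=\emptyset$ whose unknown candidates are its edges, followed by $p_1$. Singleton ballots give $q$ approvals to each of $a,p_2,\dots,p_k$, and $q-1$ approvals to each edge. Since $p_2\in W$ and $a\notin W$ both have exactly $q$ approvals, $W$ wins if and only if $p_1$ has at least $q$ approvals and no edge is approved by both its endpoints. A vertex that approves $p_1$ approves all its edges. Hence such a completion exists exactly when there is an independent set of size $q$.
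\end{proof}

\subsection{Poset Approval}

\begin{theorem}\label{thm:poset}
In the poset model, $\PosCom\fk$ is in P if $(w,k)$ is unanimous, and it is NP-complete otherwise.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:dom} gives the algorithm. Suppose that $(w,k)$ is not unanimous. If it is not additive, Theorem~\ref{thm:3va} gives hardness. If it is additive, then $\delta=(1,\dots,1)$ with $k\ge2$, and Theorem~\ref{thm:linear} gives hardness.
\end{proof}

For the membership problems we need one more switch, whose order is neither empty nor total in general.

\begin{lemma}\label{lem:poset}
If $(w,k)$ is neither additive nor unanimous, then the poset model has a plain switch with $B\cup B_0\ne W$ and an anchored switch.
\end{lemma}
\begin{proof}
If $(w,k)$ is not binary, apply Lemma~\ref{lem:linear}. If it is binary and $k\ge3$, apply Lemma~\ref{lem:3va}. It remains to treat $\delta=(1,0)$.

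Let $B=B_0=\Top=\emptyset$, and let $r_j$ be the first entry of $R_j$. Define
\[ A^0=\set{p_2,r_0},\qquad A^1=\set{p_1}\cup\set{r_j:j\in E},\qquad \Mid=A^0\cup A^1 . \]
The only strict comparisons are $r_0\succ p_2$ and $r_j\succ p_1$ for $j\in E$. The gains are $(0,1,0,-1)$. A completion that meets $W$ contains $A^0$ or $A^1$ and is dominated by that ballot, by (D1). Every other completion is dominated by $A^0$, by (D2). The second entries of all lists are in $\Bot$, so they may be merged into an anchor.
\end{proof}

\subsection{Possible Committee Members}

We first extend the algorithms of~\citep{IIBK} for AV to the poset model.

\begin{lemma}\label{lem:av}
Under AV, the problems $\PosMem$, $\NecMem$, and $\NecCom$ are in P in the poset model, even if $k$ is part of the input.
\end{lemma}
\begin{proof}
Fix a candidate $c$ and a partial vote. For a completion $A$ and a candidate $a$, consider the difference $\mathbf 1_A(a)-\mathbf 1_A(c)$.

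One completion minimizes this difference for all $a$ at once. If $c\in\Bot$, it is $\Top$. Otherwise it is the least completion containing $c$. That ballot is contained in every completion with $c$, and its differences are at most $0$, while those of a completion without $c$ are at least $0$. Symmetrically, one completion maximizes all the differences. It is $\Top\cup\Mid$ if $c\in\Top$, and the greatest completion without $c$ otherwise.

Under AV, the candidate $c$ lies in a winning committee exactly when fewer than $k$ candidates have more approvals than $c$. So $\PosMem$ is decided by the minimizing completions, and $\NecMem$ by the maximizing ones. A committee $W$ wins exactly when no candidate outside $W$ has more approvals than a member of $W$. So $\NecCom$ is decided by examining the maximizing completions for each $c\in W$.
\end{proof}

\begin{theorem}\label{thm:posmem}
$\PosMem\fk$ is in P in the cases listed in Table~\ref{tab:fixed}, and it is NP-complete in all other cases.
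\end{theorem}
\begin{proof}
Hardness follows from Lemma~\ref{lem:switch}(ii), together with Lemmas~\ref{lem:3va}, \ref{lem:linear}, and~\ref{lem:poset} for the respective models. Lemmas~\ref{lem:dom} and~\ref{lem:av} give the algorithms, except for $\delta=(1,0)$ in the 3VA model.

In that case we try each $W=\set{c,a}$ and ask whether it can score at least as much as every committee without $c$. A voter who may approve $c$ can be assigned $\Top\cup\set c$. This ballot gives $W$ the highest possible score and gives every committee without $c$ the lowest possible score. Any other voter is assigned $\Top\cup\set a$ if she may approve $a$, and $\Top$ otherwise. This choice is dominant by (D1) and (D2). So a single completion has to be tested for each $a$.
\end{proof}

\section{Computing Necessary Committee Members}\label{sec:nec}

Although $\NecCom\fk$ is always in P~\citep[Theorem~9]{IIBK}, the corresponding problem for members is hard for most rules. For example, under PAV in the 3VA model it is in P for $k=2$ and coNP-complete for every $k\ge3$.

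\begin{theorem}\label{thm:necmem}
$\NecMem\fk$ is in P in the cases listed in Table~\ref{tab:fixed}, and it is coNP-complete in all other cases.
\end{theorem}
\begin{proof}
Hardness follows from Lemma~\ref{lem:switch}(iii), together with Lemmas~\ref{lem:3va}, \ref{lem:linear}, and~\ref{lem:poset}. Lemmas~\ref{lem:dom} and~\ref{lem:av} give the algorithms, except for $k=2$ and for $\delta=(0,1,1)$ in the 3VA model.

In these two cases we try each $W=\set{p_1,\dots,p_k}$ with $c\notin W$ and ask whether it can beat all committees that contain $c$. By (D1), we may assume that voters add only members of $W$ to $\Top$. Each voter then has at most $2^k$ choices. We show that the outcome is determined by at most four counters, each of which is a sum of bounded nonnegative integer contributions of the individual voters. The set of attainable vectors of counters then has polynomial size and can be computed voter by voter.

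\emph{Suppose that $k=2$.} The score of $\set{c,a}$ with $a\notin W$ does not depend on the choices. As counters we take the scores of $W$, $\set{c,p_1}$, and $\set{c,p_2}$.

\emph{Suppose that $\delta=(0,1,1)$,} so that $w(x)=\max(x-1,0)$ for $x\le3$. Consider first a voter with $c\notin\Top$, and let $A^*=\Top\cup(\Mid\cap W)$. If $|A^*\cap W|\le1$, then $\Top$ is dominant by (D1). Otherwise every choice other than $A^*$ gives $W$ at least one point less than $A^*$ does. As the voter does not approve $c$, she gives each committee containing $c$ either $0$ or $1$ point, whatever she chooses. So she may be assigned $A^*$.

This fixes the ballots of all voters with $c\notin\Top$. For each remaining voter, $f_A(S)=|A\cap S|-1$ whenever $c\in S$. Hence the scores of all committees containing $c$ are determined by how many of these voters approve $p_1$, $p_2$, and $p_3$, respectively. These three numbers and the score of $W$ are the counters.
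\end{proof}

\section{Committee Size as Part of the Input}\label{sec:input}

We now fix only $w$. The results are summarized in Table~\ref{tab:input}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccccc}
\toprule
& \multicolumn{3}{c}{$\PosCom$} & $\PosMem$ & $\NecMem$ & $\NecCom$\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
Rule & 3VA & Linear & Poset & \multicolumn{3}{c}{each of the three models}\\
\midrule
AV & P & NP & NP & P & P & P\\
binary $w$ & $\Sigma_2^p$ & coNP & $\Sigma_2^p$ & $\Sigma_2^p$ & $\Pi_2^p$ & coNP\\
every other $w$ & $\Sigma_2^p$ & $\Sigma_2^p$ & $\Sigma_2^p$ & $\Sigma_2^p$ & $\Pi_2^p$ & coNP\\
\bottomrule
\end{tabular}
\caption{Complexity when $k$ is part of the input. Each entry other than P means that the problem is complete for that class.}
\label{tab:input}
\end{table}

\begin{theorem}\label{thm:input}
When $k$ is part of the input, the complexity of $\PosCom$, $\PosMem$, $\NecMem$, and $\NecCom$ under every Thiele rule and in each model is as stated in Table~\ref{tab:input}.
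\end{theorem}
\begin{proof}
Under AV, winning committees can be recognized in polynomial time. The first row therefore follows from Lemmas~\ref{lem:dom} and~\ref{lem:av} and Theorem~\ref{thm:linear}. The upper bounds in the other rows follow from the definitions and the reformulations in Section~\ref{sec:models}, with one exception. For binary $w$ in the linear model, Lemma~\ref{lem:dom} reduces $\PosCom$ to checking that $W$ wins in a single completion, which is in coNP.

For the lower bounds, suppose that $w$ is not AV. Fix a constant $\kappa$ so large that $(w,\kappa)$ is neither additive nor unanimous and, if $w$ is not binary, is not binary either. Scale $w$ as in Lemma~\ref{lem:signed}.

Let $\varphi(x,z)$ be a 3-CNF formula with $x=(x_1,\dots,x_s)$. Call an assignment to $x$ \emph{good} if $\varphi(x,\cdot)$ is unsatisfiable. Deciding whether a good assignment exists is $\Sigma_2^p$-complete~\citep{Stock,Wrath}, and it is coNP-complete when $s=0$. We give two reductions from this problem. They share most of their structure and have a parameter $\eps\in\set{0,1}$.

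\paragraph{Common structure.}
The candidates are partitioned into \emph{blocks}. Each block is the union of a few sets of equal size, called \emph{options}. Each option has a \emph{marker}, which is a member that belongs to no other option. An option is either an \emph{incumbent} or a \emph{challenger}, and a challenger may be labelled by a literal.
\begin{itemize}
\item The \emph{main block} has two disjoint options of size $\kappa$: an incumbent with marker $p$ and a challenger with marker $c$.
\item Each clause has a block of singleton options: one incumbent and, for each literal of the clause, one challenger labelled by that literal.
\item Each variable $x_i$ has a block, described below, with two challengers labelled $x_i$ and $\neg x_i$.
\end{itemize}
The committee size $k$ is the sum, over all blocks, of the size of an option. The challenger of the main block receives a bonus of $\eps$. All bonuses are applied with the marker in the role of $r$.

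After adding the voters and bonuses of the variable blocks, we forbid
\begin{itemize}
\item two candidates of the same block that lie in no common option;
\item the marker of an incumbent together with the marker of a challenger;
\item the markers of two options with complementary labels.
\end{itemize}
All ballots will have size at most $3\kappa$, so this takes polynomial time.

Call a committee \emph{admissible} if it contains no forbidden pair. Only admissible committees can win. We will check that in every block, a set without forbidden pairs lies inside an option; this is clear when the options are disjoint. By the choice of $k$, an admissible committee then consists of exactly one option from each block. It is either an \emph{incumbent committee}, which contains $p$ and not $c$, or a \emph{challenger committee}, which contains $c$ and not $p$. The labels of a challenger committee in the variable blocks encode an assignment $y\in\set{0,1}^s$. Its labels in the clause blocks select one literal from each clause, consistently with $y$ and with each other. Hence $y$ is encoded by some challenger committee if and only if $y$ is not good.

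\paragraph{First reduction.}
Suppose that the model has a plain switch for $(w,\kappa)$. By Lemmas~\ref{lem:3va} and~\ref{lem:linear}, this is so except possibly for binary $w$ in the linear model.

The block of $x_i$ is built from a copy of the frame of length $1$ for committee size $\kappa$. Its options are $W$, $S_1$, and $S_0$, each extended by a new marker. The first is the incumbent, and the other two are labelled $x_i$ and $\neg x_i$, respectively. A set without forbidden pairs in this block lies inside an option: if it has a marker or a private candidate, it lies inside the unique option containing that candidate, and otherwise it lies inside $W$. There is a unique incumbent committee, which we call $W^*$.

The block has one voter with the vote $P_{\set1}$, who disapproves of all candidates outside this copy of the frame. Consider the contribution of this voter and of the bonuses in this block to $\Delta(W^*,S)$, where $S$ is a challenger committee encoding $y$. Give the two challengers bonuses such that, when the voter uses $A^0$, this contribution is $0$ if $y_i=0$ and $-\alpha$ if $y_i=1$. By (S2), when she uses $A^1$, it is $-\beta$ if $y_i=0$ and $0$ if $y_i=1$.

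Every admissible committee meets each copy of the frame in a set of size $\kappa$. So by (S1), it suffices to consider the completions in which, for some $x\in\set{0,1}^s$, the voter of block $i$ uses $A^{x_i}$ for every $i$. In such a completion, a challenger committee $S$ encoding $y$ satisfies
\[ \Delta(W^*,S)=\eps\ \text{ if } y=x,\qquad \Delta(W^*,S)\le\eps-1\ \text{ if } y\ne x . \]
Thus all challenger committees satisfy $\Delta(W^*,S)\le\eps-1$ exactly when $x$ is good.

For $\eps=1$, it follows that $W^*$ is a possible committee, and equivalently $p$ is a possible member, if and only if a good assignment exists. For $\eps=0$, the candidate $c$ is a necessary member if and only if no good assignment exists. This proves $\Sigma_2^p$-hardness of $\PosCom$ and $\PosMem$, and $\Pi_2^p$-hardness of $\NecMem$.

When $s=0$, the construction needs no switch and the profile is complete. With $\eps=1$, the committee $W^*$ wins exactly when $\varphi$ is unsatisfiable. So $\PosCom$ and $\NecCom$ are coNP-hard in every model, for every $w$ other than AV.

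\paragraph{Second reduction.}
It remains to treat $\PosMem$ and $\NecMem$ for binary $w$ in the linear model. Here $w$ takes the values $0$ and $1$, and $w(\kappa)=1$.

The block of $x_i$ now has four disjoint options of size $\kappa$: incumbents $W_i^0,W_i^1$ and challengers $S_i^0,S_i^1$, the latter labelled $\neg x_i$ and $x_i$. They receive no bonuses. For each $b\in\set{0,1}$ there is a voter $v_i^b$ with $\Top=\emptyset$ and $\Mid=S_i^b\cup W_i^b$, who ranks all of $S_i^b$ above all of $W_i^b$. For each $x\in\set{0,1}^s$ there is one incumbent committee $W(x)$, which uses the options $W_i^{x_i}$. Below we omit the constant that the removal of negative voters adds to all scores.

Suppose that $x$ is good. Let each voter $v_i^{x_i}$ approve all her unknown candidates, and let each voter $v_i^{1-x_i}$ approve nobody. Then $W(x)$ has score $s$, and the other incumbent committees have less. No challenger committee encodes $x$, so each has score at most $s-1+\eps$. Hence $p$ lies in a winning committee if $\eps=1$, and $c$ lies in no winning committee if $\eps=0$.

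Suppose instead that no assignment is good, and consider any completion and any $x$. Let $S$ be a challenger committee encoding $x$. If a voter $v_i^b$ gives $W(x)$ a point, then $b=x_i$ and she approves a member of $W_i^{b}$. She therefore approves all of $S_i^{b}$ and gives $S$ a point as well. Thus $\Delta(W(x),S)\ge\eps$. Hence $p$ lies in no winning committee if $\eps=1$, and $c$ lies in a winning committee if $\eps=0$.

So $\PosMem$ is $\Sigma_2^p$-hard and $\NecMem$ is $\Pi_2^p$-hard in this case too.
\end{proof}

\section{Discussion}\label{sec:discussion}

Together with the algorithm of \citet{IIBK} for $\NecCom\fk$, our results determine the complexity of all four winner problems for every Thiele rule and each of the three models, both for every fixed committee size and when the size is part of the input. For fixed $k$, Lemma~\ref{lem:dom} accounts for every tractable case of the possible committee problem. Unless $\mathrm P=\mathrm{NP}$, that problem is therefore tractable only when every partial vote has a completion that is best against all other committees at once.

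We have not treated scoring rules that depend on the length of the ballot, such as Satisfaction Approval Voting. For these, (D1) can fail. The questions left open in~\citep{IIBK} on whether a committee possibly satisfies PJR, EJR, or their strengthenings are also outside the scope of this paper.

\end{document}
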